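\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ce}{ce}
\DeclareMathOperator{\RT}{RT}
\newcommand{\w}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}

\title{Repetition thresholds for rich and almost rich words over arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The repetition threshold for rich words over $k$ letters is known for $k\le4$, the ternary value being due to Currie, Mol, and Peltom\"aki, and it tends to $2$ as $k$ grows. We prove that it exceeds $2+3.57^{-k}$ for all large $k$. Bounding the length of overlap-free rich words gives only about $2+5^{-k}$, and can never give more than $2+O(4^{-k})$. We also determine the repetition threshold for words of finite palindromic defect over every alphabet. It is $7/3$ over two letters and $2$ over three or more.
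\end{abstract}

\section{Introduction}

Thue~\cite{Thue} built an infinite binary word in which no factor has exponent greater than $2$. We study how much more repetition is forced in words with many palindromes. Definitions are collected in Section~\ref{sec:back}.

A word of length $n$ has at most $n$ distinct nonempty palindromic factors~\cite{DJP}, and the shortfall is called its \emph{defect}~\cite{BHNR}. A word is \emph{rich} if all of its finite factors have defect $0$. An infinite word is \emph{almost rich} if the defects of its factors are bounded~\cite{GJWZ}. We write $R_k$ and $A_k$ for the sets of infinite rich and almost rich words over $k$ letters.

Vesti~\cite{Vesti} asked for the repetition threshold $\RT(R_k)$, and three values are now known. Currie, Mol, and Rampersad~\cite{CMR} proved that $\RT(R_2)=2+\sqrt2/2$, as conjectured by Baranwal and Shallit~\cite{BS}. Currie, Mol, and Peltom\"aki~\cite{CMP} proved that $\RT(R_3)\approx2.2588$. Dvo\v r\'akov\'a, Mol, and Pelantov\'a~\cite{DMP} proved that $\RT(R_4)\approx2.1197$. Each proof rests on a structure theorem and a computer search specific to the alphabet.

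For general $k$, Dvo\v r\'akov\'a and Pelantov\'a~\cite{DP} showed that $\RT(R_k)\le2+O(1/k)$, which settles a conjecture from~\cite{CMP}. They also conjectured a formula whose value is $2+\Theta(2^{-k})$. The general lower bound used in these papers is $\RT(R_k)\ge2$. It holds because recurrent rich words contain overlaps, by a theorem of Pelantov\'a and Starosta~\cite{PS}.

There is a direct way to make this bound quantitative. If overlap-free rich words have length at most $L$, then $\RT(R_k)\ge2+2/L$. Vesti's work on square-free words shows that one can take $L$ to be roughly $5^k$ (Lemma~\ref{lem:length}). On the other hand, $L\ge4^k/2$ (Example~\ref{ex:four}), so this approach stops at the base $4$. Our main result passes that barrier.

\begin{theorem}\label{thm:main}
For all sufficiently large $k$, we have $\RT(R_k)>2+3.57^{-k}$.
\end{theorem}

The proof counts \emph{centers}, which are the words $a$ and $aa$ with $a$ a letter. There are only $2k$ of them. Suppose that a rich word has critical exponent less than $2+1/Q$. If every frequent palindrome occurs in every long factor, then we count centers in factors much longer than $Q$, although these may contain overlaps. If some frequent palindrome is missing from a long factor $X$, then we show that the centers of $X$ are not enough to make that palindrome frequent elsewhere. In both cases, more than $2k$ centers are needed when $Q$ is about $3.57^k$.

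A much smaller base is available when most centers can be extended to long palindromes.

\begin{theorem}\label{thm:ext}
Let $\w\in R_k$ be uniformly recurrent. Suppose that exactly $d$ of the centers occurring in $\w$ are not central factors of arbitrarily long palindromes in $\w$. Then
\[
\ce(\w)\ge2+\frac{1}{5k\cdot2.237^{\,k+d/2}}.
\]
\end{theorem}

Finally, we solve Vesti's problem for every alphabet when richness is relaxed to finite defect.

\begin{theorem}\label{thm:almost}
We have $\RT(A_2)=7/3$, and this value is attained. For every $k\ge3$, we have $\RT(A_k)=2$, and this value is not attained.
\end{theorem}

Section~\ref{sec:back} contains the background. In Section~\ref{sec:missing}, we bound the frequency of a palindrome that is missing from some factor. Theorems~\ref{thm:main} and~\ref{thm:ext} are proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:almost} in Section~\ref{sec:almost}. Section~\ref{sec:open} describes what remains open. None of the new arguments needs a computer.

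\section{Notation, Terminology, and Background}\label{sec:back}

\subsection{Words and Repetitions}

We write $\widetilde v$ for the reversal of $v$, and $|v|_u$ for the number of occurrences of $u$ in $v$. If $|v|_u=1$, then $u$ is \emph{unioccurrent} in $v$. A \emph{complete return} to $u$ is a word with exactly two occurrences of $u$, one as a prefix and one as a suffix.

A word $v$ with period $\pi$ has \emph{exponent} $|v|/\pi$. It is a \emph{square} if $|v|=2\pi$ and an \emph{overlap} if $|v|>2\pi$. In an overlap-free word, different occurrences of a factor are disjoint. The \emph{critical exponent} $\ce(\w)$ is the supremum of the exponents of the factors of $\w$. The \emph{asymptotic critical exponent} $\ce^*(\w)$ is the limit superior of these exponents as the period tends to infinity. For a set $\mathcal L$ of infinite words, $\RT(\mathcal L)=\inf\{\ce(\w):\w\in\mathcal L\}$.

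An infinite word is \emph{uniformly recurrent} if each of its factors occurs in all of its sufficiently long factors. For every infinite word $\w$, there is a uniformly recurrent word all of whose factors are factors of $\w$~\cite{Fur}.

\subsection{Rich Words}

The defect of a finite word equals the number of its nonempty prefixes that have no unioccurrent palindromic suffix, and it does not increase on passing to a factor~\cite{DJP,GJWZ}. We use the next two results throughout.

\begin{theorem}[{\cite[Theorem 2.14]{GJWZ}}]\label{thm:returns}
A finite or infinite word is rich if and only if all of its complete returns to palindromes are palindromes.
\end{theorem}

\begin{theorem}[\cite{Vesti}]\label{thm:vesti}
A square-free rich word with $n$ distinct letters has length at most $\rho^n$, where $\rho=2.237$.
\end{theorem}

Let $v$ be a finite rich word containing a nonempty palindrome $u$. The \emph{derived word} $D_u(v)$ lists the complete returns to $u$ in $v$ in order, treating each return as a letter. It has length $|v|_u-1$. Each factor of $D_u(v)$ \emph{spells} a factor of $v$ that begins and ends with $u$, and one is a palindrome exactly when the other is. So $D_u(v)$ is rich by Theorem~\ref{thm:returns} (cf.~\cite{BPS}).

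A square in $D_u(v)$ spells a word with some period $\pi$ and length $2\pi+|u|$. If there is no such square and $v$ contains $n$ distinct complete returns to $u$, then Theorem~\ref{thm:vesti} gives
\begin{equation}\label{eq:count}
|v|_u\le2\rho^n.
\end{equation}

\subsection{Bridges and Centers}

Let $p$ and $q$ be palindromes, neither a factor of the other. A \emph{bridge} from $p$ to $q$ is a word with prefix $p$ and suffix $q$ in which both are unioccurrent. The following is a form of the Compatibility Lemma of~\cite{DMP}.

\begin{lemma}\label{lem:bridge}
A rich word has at most one factor that is a bridge from $p$ to $q$.
\end{lemma}

\begin{proof}
List the occurrences of $p$ and $q$ from left to right. Ordering by first or by last position gives the same list. The bridges, in either direction, are the factors spanning two neighbors in the list that are different words. Two successive bridges are a prefix and a suffix of a complete return to $p$ or to $q$. This return is a palindrome, so each bridge is the reversal of the previous one.
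\end{proof}

A word $p$ is a \emph{central factor} of a palindrome $R$ if $R=xp\widetilde x$. The \emph{center} of a nonempty palindrome is its central factor of length $1$ or $2$. We let $\nu(v)$ be the number of words of the form $a$ or $aa$ that occur in $v$, so that $\nu(v)\le2k$ over $k$ letters. The next lemma extends an observation of Vesti~\cite{Vesti} about middle letters.

\begin{lemma}\label{lem:double}
Let $p$ be a nonempty central factor of a rich palindrome $R$, and suppose that $|R|_p>1$. Let the complete return to $p$ that starts at the central occurrence have length $\pi+|p|$. Then $R$ has a factor with period $\pi$ and length $2\pi+|p|$. In particular, the center of an overlap-free rich palindrome is unioccurrent.
\end{lemma}

\begin{proof}
The return exists by the symmetry of $R$. It is a palindrome, so a second copy of it ends at the central occurrence of $p$. The two copies together form the required factor.
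\end{proof}

\begin{lemma}\label{lem:centers}
Let $u$ be a nonempty palindrome in a rich word. Distinct overlap-free complete returns to $u$ have distinct centers, and none of these centers is a factor of $u$.
\end{lemma}

\begin{proof}
Let $R$ be such a return, with center $c$. Since $|R|_c=1$ and $|R|_u=2$, the word $c$ is not a factor of $u$. If $u$ is a factor of $c$, then $R=c$. Otherwise the prefix of $R$ ending with $c$ is the bridge from $u$ to $c$, and it determines $R$.
\end{proof}

\begin{lemma}\label{lem:length}
An overlap-free rich word $v$ over $k$ letters has length at most $2k\rho^{\nu(v)}$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:count} and Lemma~\ref{lem:centers} to the most frequent letter of $v$.
\end{proof}

\begin{example}\label{ex:four}
Let $Z_1=00$. Given $Z=Z_i$ and a new letter $a$, let $Z_{i+1}=ZaZaaZaZ$. Then $Z_k$ is a palindrome over $k$ letters with $|Z_k|\ge4^k/2$.

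Each prefix of $Z_{i+1}$ longer than $Z$ has a unioccurrent palindromic suffix centered at the first $a$, at the second $Z$, or at $aa$. So these words are rich. They are also overlap-free. Indeed, every factor of length at most $2$ of an overlap occurs in it twice. An overlap in $Z_{i+1}$ containing $a$ would therefore lie in $ZaZa$ or $aZaZ$ and have period $|Z|+1$, but these two words are too short.
\end{example}

\section{Palindromes Missing from a Factor}\label{sec:missing}

By~\eqref{eq:count}, each available center contributes a factor of at most $\rho$ to the number of occurrences of a palindrome $u$ in an overlap-free word. In this section, we show that the centers of a factor avoiding $u$ can be charged only $4/3$ each, at the price of charging more for the others.

\begin{proposition}\label{prop:missing}
Let $\w$ be a uniformly recurrent rich word, and let $u$ be a palindrome with $|u|\ge2$. Let $V$ be an overlap-free factor of $\w$ that contains $u$, and let $X$ be a factor of $\w$ that does not. Put $m=\nu(X)$, and let $t$ be the number of centers that occur in $V$ but not in $X$. Then
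\[
|V|_u\le11\cdot7^t\,(4/3)^m.
\]
\end{proposition}

\subsection{Shared and Private Letters}

Let $W=D_u(V)$, which is rich and square-free. Every nonempty palindromic factor of $W$ has odd length, and its middle letter is unioccurrent in it by Lemma~\ref{lem:double}.

The letters of $W$ are complete returns to $u$. Call such a letter \emph{shared} if its center occurs in $X$, and \emph{private} otherwise. By Lemma~\ref{lem:centers}, there are at most $m$ shared letters and at most $t$ private letters.

The \emph{half} of a letter $Z$ with center $c$ is its prefix ending with $c$, which is the bridge from $u$ to $c$. Distinct letters have distinct halves. We say that a complete return $Y$ to $u$ \emph{covers} $Z$ if $c$ occurs in $Y$. In that case $Y$ begins with the half of $Z$, by Lemma~\ref{lem:bridge}. If $Y$ is itself a letter of $W$, then by symmetry $c$ occurs in the half of $Y$.

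Since $X$ avoids $u$, it lies inside a single complete return to $u$ in $\w$. The halves of all shared letters are prefixes of this return. We order the shared letters by the lengths of their halves. A shared letter then covers exactly those shared letters that are not larger than itself.

\begin{lemma}\label{lem:cover}
Let $Z$ be a shared letter.
\begin{enumerate}[label=\normalfont(\alph*)]
\item In a palindromic factor of $W$ with middle letter $Z$, no other letter covers $Z$.
\item Let $YGZ$ or $ZGY$ be a factor of $W$, where the letter $Y$ covers $Z$ and no letter of $G$ does. Then $G$ is a palindrome, and $Z$ does not cover its middle letter if $G$ is nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the center of $Z$. For (a), the spelled palindrome is overlap-free and has center $c$, so it contains $c$ only once.

For (b), by symmetry we consider $YGZ$. The factor $F$ of $V$ from the last $c$ in $Y$ to the $c$ in $Z$ is a complete return to $c$, hence a palindrome. Since $c$ is not a factor of $u$, the occurrences of $u$ in $F$ are exactly those in the word spelled by $G$ (which is $u$ if $G$ is empty). That word is therefore central in $F$, and $G$ is a palindrome. The center of its middle letter is the center of $F$, so it is unioccurrent in $F$. It thus cannot occur in the half of $Z$, which is a suffix of $F$.
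\end{proof}

\subsection{Cutting the Derived Word}

Let $G$ be a nonempty factor of $W$. Its \emph{markers} are its private letters together with its largest shared letter, if it has one. Let $A$ be the marker whose first occurrence in $G$ comes last, and write $G=G_1AG_2$ with $A$ not in $G_1$. Let $B$ be the first letter of the shortest suffix of $G_1A$ that contains all markers. The following decomposition adapts Vesti's analysis of special letters~\cite{Vesti}.

\begin{lemma}\label{lem:cut}
One of the following holds.
\begin{enumerate}[label=\normalfont(\Roman*)]
\item $B\ne A$, and $B$ does not occur in $G_2$.
\item $A$ does not occur in $G_2$.
\item $B\ne A$ and $G_2=G_3BG_4$, where $B$ occurs in neither $G_3$ nor $G_4$, and $A$ does not occur in $G_3$.
\end{enumerate}
If {\normalfont(I)} fails, then all markers occur in a palindromic factor of $G$ with middle letter $A$.
\end{lemma}

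\begin{proof}
By Lemma~\ref{lem:cover}(a), a palindromic factor of $G$ that contains all markers has a marker as its middle letter. If $B=A$, then $A$ is the only marker. There can then be no complete return to $A$ in $G$, so (II) holds, and $A$ itself is the required palindrome.

Now suppose that $B\ne A$ and that $B$ occurs in $G_2$. Write the suffix that defines $B$ as $B\widetilde{G_3}A$, where $G_3$ contains neither $A$ nor $B$. Consider the complete return to $B$ that begins with this suffix. Its middle letter is a unioccurrent marker, so it lies in $B\widetilde{G_3}A$. It cannot lie before the final $A$, since reflection would then give an earlier $A$. Hence the return is $B\widetilde{G_3}AG_3B$.

If $A$ occurs in $G_2$, then the same argument shows that this factor continues with $\widetilde{G_3}A$. If $B$ occurred once more, then it would continue further with $G_3B$, which produces a square. So (II) or (III) holds.
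\end{proof}

Call an occurrence of a factor $G$ in $W$ \emph{anchored} if it is immediately preceded or followed by a shared letter that is larger than every shared letter of $G$. Proposition~\ref{prop:missing} is the case $G=W$ of the next lemma.

\begin{lemma}\label{lem:ind}
Suppose that a factor $G$ of $W$ has $s$ distinct private letters and $n$ distinct shared letters, and put $\omega=7^{s+1}(4/3)^n$. Then $|G|+1\le\theta\omega$, where $\theta=1$ if $G$ is anchored and $\theta=3/2$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $|G|$, the empty word being trivial. By symmetry, we may assume that if $G$ is anchored, then it is anchored on the left. In that case every prefix of $G$ is anchored too.

Define the \emph{size} of a factor $H$ of $G$ to be $(|H|+1)/\omega$. Sizes add when a word is cut at a letter. Let $Z$ be the largest shared letter of $G$, if there is one. The inductive hypothesis gives the following bounds for a proper factor $H$.
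\begin{itemize}
\item If $H$ misses a private letter of $G$, then its size is at most $3/14$. It is at most $\theta/7$ if $H$ is also a prefix of $G$.
\item If $H$ misses $Z$ and is adjacent to an occurrence of $Z$, then its size is at most $3/4$. It is at most $3/28$ if $H$ also misses a private letter of $G$.
\end{itemize}
We apply Lemma~\ref{lem:cut}.

\smallskip\noindent\textbf{Case 1:} $A$ is private. It suffices to cut off a prefix that misses $A$ and leave a remainder of size at most $6/7$, because $\theta/7+6/7\le\theta$.

In (I) with $B=Z$, cut at the last $Z$. The remainder has size at most $3/4$. In all other situations, cut at the first $A$. In (II), and in (I) with $B$ private, $G_2$ has size at most $3/14$. In (III), it has size at most $3/14+3/14$ if $B$ is private, and at most $3/28+3/4=6/7$ if $B=Z$.

\smallskip\noindent\textbf{Case 2:} $A=Z$. Then $G_1$ has size at most $3/4$. In (I), the letter $B$ is private, so $G$ has size at most $3/4+3/14<1$.

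Suppose that (I) fails. The size of $G_2$ is at most $3/4$ in (II), and at most $3/28+3/14<3/4$ in (III). So $G$ has size at most $3/2$, and we are done unless $G$ is anchored.

Assume that it is. Every private letter of $G$ occurs in a palindrome with middle letter $Z$, so none covers $Z$, by Lemma~\ref{lem:cover}(a). The shared letters of $G_1$ are smaller than $Z$ and do not cover it either, whereas the letter preceding $G$ does. By Lemma~\ref{lem:cover}(b), either $G_1$ is empty or $G_1=HE\widetilde H$ for a private letter $E$.

If $G_1$ is empty, then its size is $1/\omega\le3/28$. Otherwise $H$ is anchored and misses both $E$ and $Z$, so $G_1$ has size at most $2\cdot3/28$. Thus $G$ has size at most $3/14+3/4<1$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

Throughout this section, $\w\in R_k$ is uniformly recurrent and $Q$ is a positive integer with $\ce(\w)<2+1/Q$. Thus
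\begin{equation}\label{eq:Q}
\text{a factor with period $\pi$ and length $2\pi+e$, where $e\ge1$, has $\pi>Qe$.}
\end{equation}
In particular, factors of length at most $2Q$ are overlap-free.

Suppose, towards a contradiction, that $\RT(R_k)\le2+3.57^{-k}$ for some large $k$. Then we may choose $\w$ so that $Q=\lceil3.57^k\rceil-1$. We keep this value of $Q$ until Theorem~\ref{thm:main} is proved.

\subsection{Frequent Palindromes}

Put $M=8k^2$ and $\beta=4M^2$.

\begin{lemma}\label{lem:frequent}
Let $U$ be a rich word with at most $M$ palindromic factors of each length up to $\ell+1$, where $|U|\ge M\ell$. Then some palindrome of length $\ell$ or $\ell+1$ occurs at least $|U|/(\beta\ell)$ times in $U$.
\end{lemma}

\begin{proof}
There are at least $|U|/(2M\ell)$ disjoint factors of length $M\ell$ in $U$. Each contains $M\ell$ distinct nonempty palindromes, so it contains one of length at least $\ell$, and hence one of length $\ell$ or $\ell+1$. There are at most $2M$ palindromes of these two lengths.
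\end{proof}

\begin{lemma}\label{lem:few}
An overlap-free factor of $\w$ contains at most $M$ palindromes of each length. The whole word $\w$ contains at most $M$ palindromes of each length up to $Q^{0.3}$.
\end{lemma}

\begin{proof}
Fix a center $c$. An overlap-free palindrome with center $c$ is determined by its suffix that begins with $c$, and this suffix contains $c$ only once. It is enough to show that, in each setting, there are at most $4k$ such suffixes of a given length.

In an overlap-free factor $V$, the suffix is a prefix either of a complete return to $c$ in $V$ or of the part of $V$ starting at the last $c$. By Lemma~\ref{lem:centers}, there are at most $2k+1$ possibilities. This proves the first statement.

For the second, let $\ell=\lfloor Q^{0.3}\rfloor$. The suffix is a prefix of a complete return to $c$ in $\w$. At most $2k$ such returns have length at most $Q$, by Lemma~\ref{lem:centers}. Take a longer return, and let $V$ and $X$ be its prefixes of lengths $Q$ and $\ell$.

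By the first statement and Lemma~\ref{lem:frequent}, some palindrome $u$ longer than $X$ has $|V|_u\ge Q/(\beta(\ell+1))$. This exceeds $11\cdot(4/3)^{2k}$, because $3.57^{0.7}>16/9$. By Proposition~\ref{prop:missing}, some center $c'$ occurs in $V$ but not in $X$. The prefix of $V$ ending with the first $c'$ is the bridge from $c$ to $c'$, and it begins with $X$. So there are at most $2k$ possibilities for $X$.
\end{proof}

\subsection{Counting Centers}

Put $K=2^{\lceil\sqrt k\rceil}$, and let $J$ be the largest integer with $K^J\le Q^{0.28}$. Then $J=O(\sqrt k)$, so both $K$ and $(2\beta)^J$ are $e^{o(k)}$.

Let $1\le i\le J$. A palindrome is \emph{popular of level $i$} if it has length $K^i$ or $K^i+1$ and occurs at least $Q/(\beta^JK^i)$ times in some overlap-free factor of $\w$. Level $i$ is \emph{dense} if every factor of $\w$ of length $QK^{i-1}$ contains every popular palindrome of level $i$.

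\begin{proposition}\label{prop:dense}
Let $0\le j\le J$, and suppose that levels $1,\dots,j$ are dense. Then every factor $U$ of $\w$ of length $QK^j$ satisfies
\[
\nu(U)\ge\log_\rho(QK^j)-o(k),
\]
where the error term depends only on $k$.
\end{proposition}

\begin{proof}
For $j=0$, use Lemma~\ref{lem:length}. Now let $j\ge1$, and put $u_{j+1}=U$. By Lemmas~\ref{lem:frequent} and~\ref{lem:few}, we can choose palindromes $u_j,\dots,u_1$ in turn so that $|u_i|\in\{K^i,K^i+1\}$ and
\[
|U|_{u_j}\ge Q/\beta,\qquad|u_{i+1}|_{u_i}\ge K/\beta\quad(1\le i<j).
\]
Some factor of $U$ of length at most $2Q$ contains at least $Q/(\beta K^j)$ occurrences of $u_j$. This factor is overlap-free, so it contains at least $Q/(\beta^{j-i+1}K^i)$ occurrences of $u_i$. Hence each $u_i$ with $i\le j$ is popular of level $i$.

For $1\le i\le j$, let $\mathcal R_i$ be the set of complete returns to $u_i$ in $u_{i+1}$. The word $D_{u_i}(u_{i+1})$ is square-free. For $i<j$, this holds because $u_{i+1}$ is overlap-free. For $i=j$, it holds because~\eqref{eq:Q} would give a period larger than $Q|u_j|\ge|U|$. So~\eqref{eq:count} yields
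\[
\sum_{i=1}^j|\mathcal R_i|\ge\log_\rho\frac{Q}{2\beta}+(j-1)\log_\rho\frac{K}{2\beta}=\log_\rho(QK^j)-o(k).
\]
It remains to show that all of these returns have different centers. Suppose that $R\in\mathcal R_i$ and $R'\in\mathcal R_{i'}$ have the same center, where $i\le i'$. Let $p$ be their longest common central factor.

\smallskip\noindent\textbf{Claim.} The word $p$ is unioccurrent in both $R$ and $R'$.

\smallskip
Suppose that $p$ occurs more than once in one of them, say $T$. By Lemma~\ref{lem:double} and~\eqref{eq:Q}, the complete return to $p$ starting at its central occurrence in $T$ has length greater than $Q|p|+|p|$. Since $T$ is a factor of $U$, we have $K^{h-1}\le|p|<K^h$ for some $h$ with $1\le h\le j$.

Delete the first and last letters of this return. What remains avoids $p$ and has length at least $QK^{h-1}$, so it contains $u_h$ by density. Consequently $p$ is not a factor of $u_h$. Also $u_h$ is longer than $p$. So the bridge from $p$ to $u_h$ occurs in $T$, starting at the central $p$.

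The same is true of the other word $T'$, which lies in $\mathcal R_l$, say. If $|T'|_p>1$, then the argument just given applies. Suppose that $|T'|_p=1$. Since $p$ is a factor of $u_{l+1}$ but not of $u_h$, we have $l\ge h$. So the palindrome $T'$ contains $u_h$, and by symmetry it contains $u_h$ to the right of its only $p$.

By Lemma~\ref{lem:bridge}, the central $p$ is followed by the same letter in $R$ and in $R'$. This contradicts the maximality of $p$ and proves the claim.

\smallskip
Since $R'$ contains $u_{i'}$ twice, the claim shows that $p$ is not a factor of $u_{i'}$. But $p$ is a factor of $u_{i+1}$, so $i'=i$. If $u_i$ is a factor of $p$, then $R=p=R'$. Otherwise both $R$ and $R'$ begin with the bridge from $u_i$ to $p$, which ends at the central $p$. Again $R=R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q=\ln Q$, so that $q=k\ln3.57-o(1)$. We use the estimates $\ln3.57>1.2725$ and $\ln\rho<0.8052$. If all $J$ levels are dense, then Proposition~\ref{prop:dense} gives
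\[
2k\ge\frac{1.28\,q}{\ln\rho}-o(k)>2.02k-o(k),
\]
which is false for large $k$.

Otherwise, let $j+1$ be the first level that is not dense, and put $s=j\ln K\ge0$. Some factor $X$ of length $QK^j$ misses a popular palindrome $u$ of level $j+1$. Let $V$ be an overlap-free factor with $|V|_u\ge Q/(\beta^JK^{j+1})$, and define $m$ and $t$ as in Proposition~\ref{prop:missing}. Then $m+t\le2k$. Propositions~\ref{prop:dense} and~\ref{prop:missing} give
\[
m\ge\frac{q+s}{\ln\rho}-o(k)
\qquad\text{and}\qquad
t\ln7+m\ln\tfrac43\ge q-s-o(k).
\]
Since $\ln(21/4)/\ln\rho>2.059$, we obtain
\begin{align*}
2k\ln7&\ge m\ln\tfrac{21}4+\bigl(t\ln7+m\ln\tfrac43\bigr)\\
&\ge3.059\,q+1.059\,s-o(k).
\end{align*}
Hence $q\le1.2723k+o(k)$, which is again false for large $k$.
\end{proof}

\subsection{Extendable Centers}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $I$ be the set of centers of arbitrarily long palindromes in $\w$. It is nonempty, and $|I|+d\le2k$. By uniform recurrence and Lemma~\ref{lem:double}, we have $\ce(\w)>2$. We may assume that $\ce(\w)<3$, and we let $Q$ be the largest integer with $\ce(\w)<2+1/Q$.

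List the occurrences in $\w$ of the members of $I$ in the order of their midpoints. This gives an infinite word over $I$ in which complete returns to letters are palindromes. Join two distinct members of $I$ if they are adjacent somewhere in this word. The resulting graph is a tree. Indeed, a step to a previously visited vertex ends a palindromic return, and so it reuses an edge.

Choose a vertex $c$ whose removal leaves components with at most $|I|/2$ vertices each. A complete return to $c$ visits at most one component, so it contains at most $d+1+|I|/2\le k+d/2+1$ centers.

Since $c\in I$, Lemma~\ref{lem:double} and~\eqref{eq:Q} provide a complete return to $c$ that is longer than $Q$. Applying Lemma~\ref{lem:length} to its prefix of length $Q$ gives $Q\le2k\rho^{k+d/2+1}$. The theorem follows from $\ce(\w)\ge2+1/(Q+1)$.
\end{proof}

\section{Almost Rich Words}\label{sec:almost}

Let $\mathbf t=0110100110010110\cdots$ be the Thue--Morse word. It is uniformly recurrent and overlap-free, and it contains arbitrarily long palindromes. It does not contain $11011$, because $11$ occurs only at odd indices.

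The lower bounds in Theorem~\ref{thm:almost} follow from two known results. First, every recurrent almost rich word contains an overlap~\cite[Theorem 4]{PS}. Passing to a uniformly recurrent word, we see that every almost rich word has critical exponent greater than $2$. In particular, $\mathbf t$ is not almost rich. Second, every infinite binary word with no factor of exponent at least $7/3$ contains all factors of $\mathbf t$~\cite{KS}. Hence $\RT(A_2)\ge7/3$.

\subsection{The Construction}

For $n\ge3$, let $\uu$ be the fixed point of the primitive morphism $\varphi$ on $\{0,\dots,n-1\}$ given by $\varphi(a)=0(a+1)$ for $a<n-1$ and $\varphi(n-1)=0(n-1)(n-1)$. Dvo\v r\'akov\'a, Klouda, and Pelantov\'a~\cite{DKP} proved the following.
\begin{itemize}
\item The word $\uu$ is rich, and its set of factors is closed under reversal.
\item Only finitely many bispecial factors of $\uu$ have more than two left extensions. (A factor is \emph{bispecial} if it extends by at least two different letters on each side.)
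\item The number $E=\ce^*(\uu)$ is greater than $2$, and it tends to $2$ as $n\to\infty$.
\end{itemize}
As in~\cite{DP}, we replace the letters of $\uu$ by palindromes of suitable lengths. Here the palindromes are taken from $\mathbf t$, which keeps the alphabet small.

Let $\Lambda$ be the Perron eigenvalue of $\varphi$, and put $\ell(x)=\lim_{i\to\infty}|\varphi^i(x)|/\Lambda^i$. The function $\ell$ is additive and is positive on letters. Suppose that a factor $y$ of $\uu$ has a nonempty prefix $x$ whose length is a period of $y$. Then $\varphi^i(y)$ is a factor of $\uu$ with period $|\varphi^i(x)|$, and therefore
\begin{equation}\label{eq:weight}
\ell(y)\le E\,\ell(x).
\end{equation}

The word $01100101101$ occurs in $\mathbf t$. As $\mathbf t$ is recurrent and aperiodic, we can fix $n$ distinct factors $s_0,\dots,s_{n-1}$ of $\mathbf t$ that begin with this word and have a common length $C$. For large $L$, choose palindromic factors $T_a$ of $\mathbf t$ such that $T_a$ begins with $s_a$ and $|T_a|=L\,\ell(a)+O(1)$. To do so, cut a long palindrome of $\mathbf t$ symmetrically at a suitable occurrence of $s_a$, using uniform recurrence. Define morphisms $h_2$ and $h_3$ by
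\[
h_2(a)\,0=T_a\qquad\text{and}\qquad h_3(a)=2\,T_a.
\]

Let $h$ be either morphism. We call the images of letters \emph{blocks}, and the first position of each block of $h(\uu)$ a \emph{junction}. The \emph{signal} is the word $2$ for $h_3$ and the word $11011$ for $h_2$. Apart from the initial position, the signal is centered at every junction of $h(\uu)$ and nowhere else. The $C$ letters on either side of a junction identify the block on that side.

\subsection{The Critical Exponent}

\begin{proposition}\label{prop:ce}
As $L\to\infty$, we have
\[
\ce(h_3(\uu))\le E+O(1/L)\qquad\text{and}\qquad\ce(h_2(\uu))\le\max\{7/3,\,E+O(1/L)\}.
\]
\end{proposition}

\begin{proof}
Let $v$ be a factor of $h(\uu)$ with period $\pi$ and length $2\pi+e$, where $e\ge1$. If $h=h_2$, assume for now that $e\ge4$. Then $v$ contains the signal. Otherwise $v$, with its end letters deleted if $h=h_2$, would be an overlap inside some $T_a$.

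This signal recurs in $v$ at distance $\pi$. So $\pi$ is the total length of $r\ge1$ consecutive blocks, and hence $1/\pi=O(1/L)$. If $e\le2C+1$, then $|v|/\pi=2+O(1/L)$.

Otherwise, delete $C$ letters from each end of $v$ to obtain $v'$, and let $y$ be the factor of $\uu$ whose blocks meet $v'$. The junctions in $v'$ recur with period $\pi$, with $r$ junctions in each period, so $|y|\ge2r+1$. Take two letters of $y$ at distance $r$. Their blocks either both begin at junctions in $v'$ or are both followed by junctions in $v'$. These junctions are $\pi$ apart, so the two letters are equal.

Thus $y$ has period $r$, and its prefix $x$ of length $r$ satisfies $|h(x)|=\pi$. We have $|v|\le|h(y)|+2C$, and $|h(z)|=(1+O(1/L))L\,\ell(z)$ uniformly for all words $z$. So~\eqref{eq:weight} gives $|v|/\pi\le E+O(1/L)$.

It remains to treat $h=h_2$ with $e\le3$. Suppose that $|v|/\pi>7/3$, so that $\pi\le8$. Since $v$ is not a factor of any $T_a$, it contains a junction and both of its neighbors. Write $z_i$ for the letter at offset $i$ from this junction. Then
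\[
z_0z_1\cdots z_{10}=01100101101\qquad\text{and}\qquad z_{-i}=z_i\quad(0\le i\le10).
\]
By symmetry, we may assume that $v$ contains $z_{-1}\cdots z_\pi$. Then $z_{\pi-1}z_\pi=z_{-1}z_0=10$, which forces $\pi\in\{3,6\}$. If $\pi=3$, then $z_{-4}\ne z_{-1}$ and $z_1\ne z_4$ give $|v|\le7$. If $\pi=6$, then $z_{-2}\ne z_4$ and $z_4\ne z_{10}$ give $|v|\le11$. Both bounds contradict $|v|/\pi>7/3$.
\end{proof}

\subsection{Finite Defect}

\begin{proposition}\label{prop:defect}
For large $L$, the words $h_2(\uu)$ and $h_3(\uu)$ are almost rich.
\end{proposition}

\begin{proof}
We show that every sufficiently long prefix of $h(\uu)$ has a unioccurrent palindromic suffix. Let $j$ be the common first letter of the blocks, and let $g(a)$ be the reversal of $h(a)$. Then $h(a)j=jg(a)$, and $h(P)j$ is a palindrome whenever $P$ is. No word $g(a)$ is a prefix of another. If $|P|\ge2$, then the signals show that every occurrence of $h(P)j$ in $h(\uu)$ comes from an occurrence of $P$ in $\uu$.

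Write the prefix as $h(y)js$, where $ya$ is a prefix of $\uu$ and $s$ is a nonempty prefix of $g(a)$. Let $y'$ be $y$ without its first letter. Let $P$ be the longest palindromic suffix of $y'$, and let $b$ be the letter preceding it in $y$. Let $aP'a$ be the longest palindromic suffix of $ya$.

By richness, $P$ is unioccurrent in $y'$ and $aP'a$ is unioccurrent in $ya$. Different prefixes therefore give different palindromes, so $|P|$ and $|P'|$ tend to infinity with $|y|$.

\smallskip\noindent\textbf{Case 1:} $s$ is a prefix of $g(b)$. Then $\widetilde s\,h(P)js$ is a palindromic suffix of $h(y)js$. Since $s$ is nonempty, an earlier occurrence of it would give an earlier occurrence of $P$ in $y'$. So it is unioccurrent.

\smallskip\noindent\textbf{Case 2:} $s$ is not a prefix of $g(b)$. Then $b\ne a$, so $P'$ is a proper suffix of $P$, and hence also a prefix of $P$. Thus $aP'$ and $bP'$ both occur in $\uu$. Since $P'$ is a long palindrome, $a$ and $b$ are the only letters that extend it on either side.

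The word $\widetilde s\,h(P')js$ is a palindromic suffix of $h(y)js$. An earlier occurrence would come from a factor $cP'c'$ of $y$ with $c,c'\in\{a,b\}$. Neither of $s$ and $g(b)$ is a prefix of the other, so $c=c'=a$. This contradicts the fact that $aP'a$ is unioccurrent in $ya$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
The lower bounds were shown at the start of this section. Let $0<\varepsilon<1/3$, and choose first $n$ and then $L$ large. By Propositions~\ref{prop:ce} and~\ref{prop:defect}, the ternary word $h_3(\uu)$ is almost rich with critical exponent less than $2+\varepsilon$. The binary word $h_2(\uu)$ is almost rich with critical exponent at most $7/3$.
\end{proof}

\section{The Rate of Convergence}\label{sec:open}

We have not determined the rate at which $\RT(R_k)$ approaches $2$, and we do not expect the base $3.57$ to be optimal. Any improvement of Theorem~\ref{thm:vesti} would lower the bases in both Theorem~\ref{thm:main} and Theorem~\ref{thm:ext}. Theorem~\ref{thm:ext} also locates the main difficulty. A uniformly recurrent rich word can approach $2$ exponentially faster than $2.237^{-k}$ only if a number of centers proportional to $k$ fail to extend to long palindromes.

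\begin{question}
Does $(\RT(R_k)-2)^{-1/k}$ converge? If so, is its limit the growth rate of the length of a longest square-free rich word over $k$ letters?
\end{question}

Our almost rich words have large defect, which suggests a second question.

\begin{question}
What is the least defect of an infinite binary word with critical exponent $7/3$? What is the least defect of an infinite ternary word with critical exponent less than $\RT(R_3)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BPS} L.~Balkov\'a, E.~Pelantov\'a, and \v S.~Starosta, Infinite words with finite defect, \emph{Adv. Appl. Math.} 47 (2011), 562--574.

\bibitem{BS} A.~R. Baranwal and J.~Shallit, Repetitions in infinite palindrome-rich words, in \emph{WORDS 2019}, Lecture Notes in Comput. Sci. 11682, Springer, 2019, 93--105.

\bibitem{BHNR} S.~Brlek, S.~Hamel, M.~Nivat, and C.~Reutenauer, On the palindromic complexity of infinite words, \emph{Internat. J. Found. Comput. Sci.} 15 (2004), 293--306.

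\bibitem{CMP} J.~D. Currie, L.~Mol, and J.~Peltom\"aki, The repetition threshold for ternary rich words, \emph{Electron. J. Combin.} 32(2) (2025), \#P2.55.

\bibitem{CMR} J.~D. Currie, L.~Mol, and N.~Rampersad, The repetition threshold for binary rich words, \emph{Discrete Math. Theor. Comput. Sci.} 22(1) (2020), \#6.

\bibitem{DJP} X.~Droubay, J.~Justin, and G.~Pirillo, Episturmian words and some constructions of de Luca and Rauzy, \emph{Theoret. Comput. Sci.} 255 (2001), 539--553.

\bibitem{DKP} L.~Dvo\v r\'akov\'a, K.~Klouda, and E.~Pelantov\'a, The asymptotic repetition threshold of sequences rich in palindromes, arXiv:2409.06849.

\bibitem{DMP} L.~Dvo\v r\'akov\'a, L.~Mol, and E.~Pelantov\'a, An automated approach to structure theorems for minimally repetitive rich words, arXiv:2611.13676.

\bibitem{DP} L.~Dvo\v r\'akov\'a and E.~Pelantov\'a, The limit of repetition thresholds of rich sequences, \emph{Electron. J. Combin.} 33(2) (2026), \#P2.15.

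\bibitem{Fur} H.~Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.

\bibitem{GJWZ} A.~Glen, J.~Justin, S.~Widmer, and L.~Q. Zamboni, Palindromic richness, \emph{European J. Combin.} 30 (2009), 510--531.

\bibitem{KS} J.~Karhum\"aki and J.~Shallit, Polynomial versus exponential growth in repetition-free binary words, \emph{J. Combin. Theory Ser. A} 105 (2004), 335--347.

\bibitem{PS} E.~Pelantov\'a and \v S.~Starosta, Languages invariant under more symmetries: overlapping factors versus palindromic richness, \emph{Discrete Math.} 313 (2013), 2432--2445.

\bibitem{Thue} A.~Thue, \"Uber die gegenseitige Lage gleicher Teile gewisser Zeichenreihen, \emph{Norske Vid. Selsk. Skr. Mat. Nat. Kl.} 1 (1912), 1--67.

\bibitem{Vesti} J.~Vesti, Rich square-free words, \emph{Theoret. Comput. Sci.} 687 (2017), 48--61.

\end{thebibliography}

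\end{document}
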